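\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumerate}

\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
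{\Large\bf Cusp forms of singular weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{12mm}
\noindent
An orthogonal modular form of singular weight over $\Q$ is determined by its boundary values. We show that forms of singular weight nevertheless exist on compact orthogonal modular varieties of every even dimension $n \geq 6$, and we determine them at all levels. They are lifts of Hilbert cusp forms of weight $(k,k+2,\ldots,k+2)$ where $k = n/2-1$. They exist at some level precisely if the variety contains a ball quotient of dimension $n/2$. As applications we find the integral weights of modular forms on compact orthogonal modular varieties of dimension at least $5$ and prove a dimension formula for unimodular lattices.

\vspace*{10mm}
\begin{tabular}{ll}
1  & Introduction \\
2  & Compact orthogonal modular varieties \\
3  & Representations of symplectic groups \\
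4  & Local packets \\
5  & Forms of singular weight \\
6  & Weights and unimodular lattices
\end{tabular}
\vspace*{10mm}

\section{Introduction}

A holomorphic automorphic form on $\Or_{n,2}(\R)$, $n>2$, is constant or has weight at least $(n-2)/2$. The forms attaining this bound are said to have singular weight. They solve the wave equation and generate the smallest holomorphic representation of the group. The best known example is Borcherds' function $\Phi_{12}$ on the lattice $I\!I_{26,2}$ \cite{B95}. Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW} showed that under regularity assumptions it is one of exactly $11$ reflective automorphic products of singular weight. They recovered Schellekens' list from the expansions of these products at the cusps. Products of singular weight can exist only for $n \leq 20$ and $n=26$ \cite{WW}, and they are finite in number \cite{LW}.

Behind these results lies the problem of describing all forms of singular weight, whether they are products or not. Some of them are additive lifts of invariants of the Weil representation \cite{B98}. Kiefer \cite{Ki} related these lifts to Eisenstein series. Recently M\"uller and Scheithauer \cite{MS} determined the whole space for the unimodular lattices $I\!I_{n,2}$, also in terms of Eisenstein series.

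All this work depends on the cusps. Over $\Q$ the wave equation confines the Fourier expansion to isotropic vectors, so that a cusp form of singular weight is zero. If we replace $\Q$ by a larger totally real field, the modular variety becomes compact. Then there are no Fourier expansions and no Eisenstein series, and every modular form is a cusp form. One might expect singular weight to disappear, except for small $n$ where theta series can be pulled back along spin representations. We show that it does not, and we give a complete classification in even dimension $n \geq 6$.

Let $F \neq \Q$ be a totally real field and $V$ a quadratic space over $F$ which has signature $(n,2)$ at one real place and is positive-definite at the others. Suppose that $n = 2k+2 \geq 6$, so that $k$ is the singular weight. The first main result says when this weight occurs (see Theorem \ref{criterion}).

{\em Some congruence subgroup of $\Or(V)$ has a non-zero holomorphic modular form of singular weight if and only if $V$ underlies a hermitian space over a CM extension of $F$. Equivalently, the modular variety contains a ball quotient of dimension $n/2$.}

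For $n \equiv 2 \bmod 4$ the condition means that the discriminant of $V$ is a square. For $n \equiv 0 \bmod 4$ it means that $\SO(V)$ is quasi-split at all finite places. The second main result describes the forms themselves (see Theorem \ref{main}). Let $S(V)$ be the set of finite places where $\SO(V)$ is not quasi-split.

{\em The forms of singular weight of all levels make up a multiplicity-free representation
\[  \bigoplus_{\pi} \, {\bigotimes_{v < \infty}}' \, \Sigma(\pi_v,V_v)  \]
of the finite adelic orthogonal group. Here $\pi$ runs through the self-dual cuspidal representations of $\GL_2$ over $F$ which have weight $(k,k+2,\ldots,k+2)$, whose central character is the discriminant character of $V$, and which are square-integrable at $S(V)$. Every summand is non-zero. The Hecke eigenforms in the summand of $\pi$ have the partial standard $L$-function
\[  \prod_{j=0}^{k+1} L^S \big( s + (k+1)/2 - j, \pi \big) \, . \]}

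The factors $\Sigma(\pi_v,V_v)$ are defined in Section \ref{global}. When $V_v$ is hyperbolic and $\pi_v$ is a principal series, the factor is a degenerate principal series on the variety of maximal isotropic subspaces. So the archimedean component is a minimal representation while the components at these places are not. This contrasts with the rigidity of minimal representations of split groups (cf.\ \cite{GS}).

By restricting forms of singular weight to subvarieties we find all integral weights that occur, in odd dimension as well (see Theorem \ref{weights}).

{\em Let $n \geq 5$. Every integer $w > (n-2)/2$ is the weight of a non-zero holomorphic modular form for some congruence subgroup of $\Or(V)$.}

If $F$ has odd degree and $n \equiv 2 \bmod 8$, there are even unimodular lattices $L$ over $F$ which are the compact counterparts of $I\!I_{n,2}$. For them we obtain the following (see Theorem \ref{unimodular}).

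{\em Suppose $F$ has narrow class number $1$. The space of forms of singular weight for $\Or(L)^+$ with character $\det$ has the same dimension as the space of Hilbert cusp forms of level $1$ and weight $(k,k+2,\ldots,k+2)$. The same holds for the trivial character.}

For $F = \Q(\cos (2\pi/7))$ and $n = 10$, $18$ and $26$ this dimension is $1$, $7$ and $23$. The $23$ forms in signature $(26,2)$ have the weight and the character of $\Phi_{12}$, and like $\Phi_{12}$ they vanish on all reflection hyperplanes.

\medskip

We indicate the proof and the origin of its ingredients. A theta lift in the stable range moves the problem to a large split symplectic group, where Arthur's multiplicity formula \cite{A} applies. This method rests on the work of Howe and Li on representations of low rank. It is due to Gan and Ichino \cite{GI} and was adapted to even orthogonal groups by Chen and Zou \cite{CZ}. Two things remain to be done.

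First we have to find the parameters which contribute. The representation of singular weight has singular infinitesimal character, so the theory of cohomological packets does not cover it. We use the description of real packets by M{\oe}glin and Renard and an inequality for $K$-types which they applied to Siegel modular forms in \cite{MR3}. This leaves two shapes for the parameter. We exclude one of them by a pole of the standard $L$-function, a tool which Bergeron, Millson and M{\oe}glin used for these varieties in \cite{BMM}. The remaining shape $\pi[k+2]$ is suggested by the parameter $\Delta_{11}[12]$ which Chenevier and Lannes \cite{CL} attach to the oriented Leech lattice.

Secondly we have to show that each such parameter occurs on the given space $V$. Here we compare Arthur's sign condition with Hilbert reciprocity, so that no root number has to be computed. Arthur's formula has also been used to construct holomorphic differential forms on non-compact orthogonal modular varieties by Horinaga and Ma \cite{HM}.

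The results have the following limits. We do not treat half-integral weights, and hence singular weight for odd $n$, nor the arithmetic groups defined by quaternionic skew-hermitian forms. We do not determine the divisors of the forms. In particular the paper does not settle the classification of automorphic products of singular weight.

\medskip

Section 2 introduces the modular varieties and the relevant Hilbert modular forms. In Section 3 we state the results on symplectic groups that we quote. Section 4 contains the local computations and Section 5 the classification. The two applications are proved in Section 6.

\section{Compact orthogonal modular varieties} \label{varieties}

We define the spaces of modular forms and express them in terms of automorphic representations. Then we single out the quadratic spaces and the Hilbert modular forms that enter the classification.

\medskip

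Let $F$ be a totally real field of degree $d \geq 2$ with real places $v_1,\ldots,v_d$, adeles $\A$ and finite adeles $\A_f$. We call a quadratic space $V$ over $F$ {\em admissible} if it has signature $(n,2)$, $n>2$, at $v_1$ and is positive-definite at $v_2,\ldots,v_d$. Such a space is anisotropic. The cone
\[ \tilde{\cal K} = \{ z \in V_{v_1} \otimes_{\R} \C \, | \, (z,z) = 0, \, (z,\ov{z}) < 0 \} \]
has two components. We choose one of them, $\tilde{\cal H}$, and denote its stabiliser in $\Or(V)$ by $\Or(V)^+$. For a congruence subgroup $\Gamma \subset \Or(V)^+$ the quotient of ${\cal H} = \tilde{\cal H}/\C^*$ by $\Gamma$ is compact. If $w$ is an integer and $\epsilon$ a character of $\Gamma$, then $M_w(\Gamma,\epsilon)$ is the space of holomorphic functions $\Phi$ on $\tilde{\cal H}$ which are homogeneous of degree $-w$ and satisfy $\Phi(\gamma z) = \epsilon(\gamma)\Phi(z)$ for $\gamma \in \Gamma$.

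In order to treat all levels together we let ${\cal M}_w(V)$ be the space of functions $\Phi(z,g)$ on $\tilde{\cal K} \times \Or(V)(\A_f)$ which are holomorphic and homogeneous of degree $-w$ in $z$, are right invariant under some open subgroup in $g$, and satisfy $\Phi(\gamma z, \gamma g) = \Phi(z,g)$ for $\gamma \in \Or(V)$. For a compact open subgroup $C$ we have
\begin{equation} \label{classical}
  {\cal M}_w(V)^C = \bigoplus_{g \in \Or(V)^+ \backslash \Or(V)(\A_f)/C} M_w \big( \Or(V)^+ \cap gCg^{-1}, 1 \big) \, .
\end{equation}
Thus ${\cal M}_w(V) \neq 0$ if and only if some congruence subgroup has a non-zero form of weight $w$.

The stabiliser of a point of ${\cal H}$ in $\Or_{n,2}(\R)$ is $\Or(n) \times \SO(2)$. For $w>0$ let $\rho_w$ be the irreducible Harish-Chandra module of $\Or_{n,2}(\R)$ generated by a vector which is fixed by $\Or(n)$, has weight $w$ under $\SO(2)$ and is killed by the lowering operators $\mathfrak p^-$. This vector is unique up to a scalar. The module $\rho_w$ is unitary if and only if $w \geq (n-2)/2$ \cite{EHW}. Write $\la j \ra$ for the $2$-dimensional representation of $\Or(2)$ with weights $\pm j$. Every $\Or(n) \times \Or(2)$-type of $\rho_w$ is contained in
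\begin{equation} \label{types}
  \Sym^j(\C^n) \boxtimes \la w+j \ra
\end{equation}
for some $j \geq 0$. Let $m(\sigma)$ be the multiplicity of $\sigma$ in $L^2(\Or(V) \backslash \Or(V)(\A))$. The usual passage from modular forms to functions on the group gives
\begin{equation} \label{spectral}
  {\cal M}_w(V) \simeq \bigoplus_{\sigma_f} \, m(\rho_w \otimes 1 \otimes \ldots \otimes 1 \otimes \sigma_f) \, \sigma_f \, .
\end{equation}
Here $\sigma_f$ ranges over the irreducible unitary representations of $\Or(V)(\A_f)$, and the trivial representations sit at $v_2,\ldots,v_d$.

\medskip

From now on, except in Theorem \ref{weights}, we assume
\[  n = 2k+2, \qquad k \geq 2, \qquad m = k+2 \, . \]
Then $V$ has dimension $2m$. We record infinitesimal characters as multisets which are symmetric under $x \mapsto -x$. That of $\rho_k$ is
\begin{equation} \label{infchar}
  \{ \pm k, \ldots, \pm 2, \pm 1, \pm 1, 0, 0 \}
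\end{equation}
and that of the trivial representation is $\{ \pm (k+1), \ldots, \pm 1, 0, 0 \}$.

\begin{prp} \label{casimir}
Let $\sigma$ be an irreducible unitary representation of $\Or_{n,2}(\R)$ with infinitesimal character (\ref{infchar}) which contains the type $1 \boxtimes \la k \ra$. Then $\sigma = \rho_k$.
\end{prp}
{\em Proof:} Let $e$ be a vector of weight $k$ in this type. Let $(X_i)$ be an orthonormal basis of $\mathfrak p^-$. The Casimir element is the sum of a non-zero multiple of $\sum \ov{X}_i X_i$ and an element of the enveloping algebra of $\Or(n) \times \SO(2)$. The latter acts on $e$ by the Casimir eigenvalue of $\rho_k$, which is also that of $\sigma$. Therefore $\sum \| X_i e \|^2 = 0$. \eop

\medskip

Let $\Delta = (-1)^m \det(V)$ be the discriminant of $V$ and $\chi$ the corresponding quadratic character of $F^* \backslash \A^*$. At every real place $\chi_v = \sgn^k$. We denote by $S(V)$ the finite set of finite places at which $\Delta$ is a square and $V_v$ is not hyperbolic. These are the finite places where the anisotropic kernel of $V_v$ has dimension $4$.

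We call $V$ {\em hermitian} if it is the quadratic space underlying a hermitian space over a totally imaginary quadratic extension $E$ of $F$.

Let $J$ be an orthogonal complex structure on $V_{v_1}$. After replacing $J$ by $-J$ if necessary, the set $B_J = \{ [z] \in {\cal H} \, | \, Jz = iz \}$ is a complex ball of dimension $m-1 = n/2$. Its stabiliser in $\Or_{n,2}(\R)$ is $\U(m-1,1)$. We say that $\Gamma \backslash {\cal H}$ {\em contains a ball quotient of dimension $n/2$} if the stabiliser of some $B_J$ in $\Gamma$ acts cocompactly on $B_J$. This does not depend on $\Gamma$.

For $t \in \Z_{>0}$ let $\delta_t$ be the representation of the Weil group of $\R$ induced from the character $(z/|z|)^t$ of $\C^*$. It is the parameter of the discrete series of weight $t+1$. We let ${\cal B}(V)$ be the set of self-dual cuspidal representations $\pi$ of $\GL_2(\A)$ with central character $\chi$ and with parameters
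\[  \delta_{k-1} \text{ at } v_1, \qquad \delta_{k+1} \text{ at } v_2,\ldots,v_d \, . \]
By ${\cal A}(V)$ we denote the subset of those $\pi$ which are square-integrable at all $v \in S(V)$.

Let $\pi \in {\cal B}(V)$. Then $\pi \otimes \chi = \pi$, and all components of $\pi$ are tempered \cite{Bl}. If $\chi = 1$, then $k$ is even and $\pi$ is of symplectic type. If $\chi \neq 1$, then $\pi$ is of orthogonal type and is induced from a Hecke character of $F(\sqrt{\Delta})$. In this case $\pi_v$ is a principal series whenever $\chi_v = 1$. Looking at a real place we see that $k$ is then odd.

\begin{prp} \label{hermitian}
The following conditions are equivalent:
\begin{enumerate}[i)]
\item The space $V$ is hermitian.
\item Either $k$ is even and $\Delta$ is a square, or $k$ is odd and $S(V)$ is empty.
\item The variety $\Gamma \backslash {\cal H}$ contains a ball quotient of dimension $n/2$.
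\item The set ${\cal A}(V)$ is not empty.
\end{enumerate}
\end{prp}
{\em Proof:} The anisotropic space $V$ is hermitian over $E = F(\sqrt{a})$, i.e.\ divisible by the form $x^2-ay^2$, if and only if $V \otimes E$ is hyperbolic (\cite{S}, Chapter 2, \S\,5). By the Hasse principle this can be checked locally. If it holds, then $\Delta = a^m$ modulo squares and no place of $S(V)$ splits in $E$. For odd $k$ we have $E = F(\sqrt{\Delta})$, and all places of $S(V)$ split in this field. So i) implies ii).

Suppose ii) holds. For even $k$ we take any totally imaginary $E$ in which no place of $S(V)$ splits. The anisotropic space of dimension $4$ over $F_v$ becomes hyperbolic over every quadratic extension. For odd $k$ we take $E = F(\sqrt{\Delta})$. At a finite place the anisotropic kernel is then zero or a multiple of the norm form of $E_v$. In both cases $V \otimes E$ is hyperbolic, which gives i).

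If $V$ is hermitian, its unitary group is anisotropic over $F$. This gives iii). Conversely suppose the stabiliser $\Gamma_J$ of $B_J$ is a lattice in $\U(m-1,1)$. By Borel's density theorem its commutant in $\End(V_{v_1})$ is $\R[J]$. Hence its commutant in $\End_F(V)$ is a quadratic extension $E$ of $F$ on which the adjoint involution is non-trivial. So $V$ underlies a hermitian space over $E$. The field $E$ is imaginary at $v_1$, and also at the other real places because $V$ is definite there.

The remarks before the proposition show that iv) implies ii).

Finally suppose $V$ is hermitian over $E$, and let $\chi_E$ be the quadratic character of $E$. Then $\chi = \chi_E^k$. We extend $\chi_E^{k-1}$ to a unitary Hecke character $\xi_0$ of $E$. Its archimedean components have the form $(z/|z|)^a$ with $a \equiv k-1 \bmod 2$. Let $E^1$ be the torus of elements of norm $1$. The product of the groups $E^1_v$ over the real places and $S(V)$ is compact and embeds into $E^1(F) \backslash E^1(\A)$. So there is a character $\eta$ of this quotient with prescribed components at these places. We choose them such that $\xi(x) = \xi_0(x) \eta(x/\ov{x})$ has the exponents $k-1,k+1,\ldots,k+1$ at infinity and is non-trivial on $E_v^1$ for $v \in S(V)$. Since $\xi(\ov{x}) = \xi(x)^{-1}$, the representation of $\GL_2(\A)$ induced from $\xi$ is self-dual. It is cuspidal, has central character $\chi_E^k$ and is supercuspidal at $S(V)$. Hence it lies in ${\cal A}(V)$. \eop

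\section{Representations of symplectic groups} \label{quoted}

We collect the results on Arthur packets and on the theta correspondence that the proofs depend on. Nothing in this section is new.

\medskip

We fix $r = 4m$ and let $G = \Sp_{2r}$ be the split symplectic group of rank $r$ over $F$. At a real place we describe the types of the maximal compact subgroup $\U(r)$ by their highest weights $\nu_1 \geq \ldots \geq \nu_r$.

\subsection*{Arthur packets}

A {\em discrete parameter} of $G$ is a formal sum $\Psi = \bigoplus \tau_i[a_i]$ of distinct terms. Here $\tau_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, of orthogonal type if $a_i$ is odd and of symplectic type if $a_i$ is even. The symbol $[a]$ stands for the $a$-dimensional irreducible representation of $\SL_2(\C)$. One requires $\sum n_i a_i = 2r+1$ and $\prod \omega_i^{a_i} = 1$ for the central characters $\omega_i$.

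Arthur attaches to $\Psi$ a finite group ${\cal S}_{\Psi}$ with a character $\epsilon_{\Psi}$. For each place $v$ he defines a finite non-empty multiset ${\cal P}(\Psi_v)$ of representations $\Pi_v$ of $G(F_v)$. Each member comes with a character $\la \, \cdot \, , \Pi_v \ra$ of the local component group, to which ${\cal S}_{\Psi}$ maps. For almost all $v$ this character is trivial if $\Pi_v$ is unramified. The members are irreducible and unitary if all $\tau_{i,v}$ are tempered. At a real place they have the infinitesimal character of $\Psi_v$. The following is Theorem 1.5.2 in \cite{A}. The assumptions made there have been established in \cite{AGIKMS} and \cite{HD}.

\begin{thm} \label{arthur}
The discrete spectrum of $G$ is the sum, over all discrete parameters $\Psi$, of the representations $\bigotimes_v \Pi_v$ such that $\Pi_v \in {\cal P}(\Psi_v)$ for all $v$, almost all $\Pi_v$ are unramified, and the sign condition $\prod_v \la \, \cdot \, , \Pi_v \ra = \epsilon_{\Psi}$ holds on ${\cal S}_{\Psi}$. The parameter $\Psi$ is determined by the Satake parameters at almost all places.
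\end{thm}

At a finite place $\Psi_v$ is a representation of the product of the Weil group and two copies of $\SL_2(\C)$. It is called unramified if all $\tau_{i,v}$ are unramified.

\begin{thm} \label{padic}
Let $v$ be a finite place at which all $\tau_{i,v}$ are tempered.
\begin{enumerate}[i)]
\item The packet ${\cal P}(\Psi_v)$ is multiplicity-free \cite{M11}.
\item If $\Psi_v$ is unramified, the packet has an unramified member. If some member has a non-zero vector fixed by a hyperspecial subgroup, then $\Psi_v$ is unramified (\cite{M09b}, see also Lemma 4.1.1 in \cite{T}).
\item If $\Psi_v = \mu[m] \oplus 1[2r-2m+1] \oplus \mu^{-1}[m]$ for a unitary character $\mu$, then the sum of the members is the representation $I(\mu)$ unitarily induced from the character $\mu \circ \det$ of the Levi subgroup $\GL_m \times \Sp_{2r-2m}$ (\cite{A}, Proposition 2.4.3).
\item If $\Psi_v$ remains multiplicity-free when the two copies of $\SL_2(\C)$ are replaced by their diagonal, then every character of the local component group is attached to some member (\cite{M09a}, \cite{X}).
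\end{enumerate}
\end{thm}

Now let $v$ be real. The infinitesimal character of a summand $\delta_t[a]$ consists of the numbers $l, l+1, \ldots, u$ and their negatives, where
\[  l = (t-a+1)/2, \qquad u = (t+a-1)/2 \, . \]
Suppose $u$ is an integer and $a = p+q$. Take the $\theta$-stable parabolic subalgebra defined by $(1^p,0^{r-a},(-1)^q)$, where exponents denote repetitions. Its Levi subgroup is $\U(p,q) \times \Sp_{2r-2a}(\R)$. For a representation $\Pi'$ of the second factor let $R(u,p,q,\Pi')$ be the representation cohomologically induced from $\det^{u-r} \boxtimes \, \Pi'$. M{\oe}glin and Renard proved the following (\cite{MR1}, \cite{MR2}, summarised in \cite{MR3}).

\begin{thm} \label{real}
Suppose all $\tau_{i,v}$ are tempered and the infinitesimal character of $\Psi_v$ consists of integers. Let $\delta_t[a]$ be a summand of $\Psi_v$ for which $(t,a)$ is lexicographically maximal, and write $\Psi_v = \delta_t[a] \oplus \sgn^a \Psi'$. Then ${\cal P}(\Psi_v)$ consists of the irreducible constituents, with multiplicities, of the $R(u,p,q,\Pi')$ with $p+q=a$ and $\Pi' \in {\cal P}(\Psi')$. On the element of the component group belonging to $\delta_t[a]$, the character of such a constituent is $(-1)^q$ times a sign which does not depend on $(p,q)$.
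\end{thm}

Every type $\nu$ of $R(u,p,q,\Pi')$ satisfies
\begin{equation} \label{inequality}
  (\nu_1 + \ldots + \nu_p) - (\nu_{r-q+1} + \ldots + \nu_r) \geq a(u+1) - 2pq
\end{equation}
(see Chapter V of \cite{KnV} and Section 2 of \cite{MR3}). Equality holds for the weight
\begin{equation} \label{bottom}
  \lambda = \big( (u+1-q)^p, \, (p-q)^{r-a}, \, (p-u-1)^q \big) \, .
\end{equation}
If $\Pi'$ is trivial and $\lambda$ is dominant, then $\lambda$ is the bottom layer and occurs exactly once.

\subsection*{The theta correspondence}

We use the standard additive character of $F \backslash \A$. Let $Y$ be a Lagrangian subspace of the symplectic space of $G$. The unipotent radical of its stabiliser is $N = \Sym^2 Y$, and the characters of $N(F_v)$ are indexed by the quadratic forms $T$ on $Y_v$. The {\em spectrum} of a unitary representation $\Pi$ of $G(F_v)$ is the support of its restriction to $N(F_v)$. The {\em rank} of $\Pi$ is the largest rank of a form in the spectrum. At a finite place $T$ lies in the spectrum if and only if the twisted Jacquet module $\Pi_{N,T}$ is non-zero.

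The next theorem is due to Howe \cite{H81}, \cite{H82} and Li \cite{L89}, \cite{L97} (see also Section 3 of \cite{CZ}).

\begin{thm} \label{lowrank}
\begin{enumerate}[i)]
\item The theta lift $(V',\sigma) \mapsto \theta(\sigma)$ is a bijection from the pairs consisting of a quadratic space $V'$ over $F_v$ of even dimension at most $2m$ and an irreducible unitary representation $\sigma$ of $\Or(V')$ to the irreducible unitary representations of $G(F_v)$ of rank at most $2m$. The spectrum of $\theta(\sigma)$ is the closure of the set of forms $T$ with $Y_v/\rad(T) \simeq V'$.
\item Suppose $\Pi$ occurs in the discrete spectrum of $G$ and one of its components has rank at most $2m$. Then $\Pi = \theta(\sigma) = \bigotimes_v \theta(\sigma_v)$ for a quadratic space $V'$ over $F$ of even dimension at most $2m$ and an irreducible unitary representation $\sigma$ of $\Or(V')(\A)$.
\item If $V'$ is anisotropic over $F$ of dimension $2m$, then for every irreducible unitary representation $\sigma$ of $\Or(V')(\A)$ the multiplicity of $\theta(\sigma)$ in the discrete spectrum of $G$ is $m(\sigma)$.
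\end{enumerate}
\end{thm}

Let $V'$ have dimension $2m'$ and discriminant character $\chi'$. At almost all places the Satake parameter of $\theta(\sigma_v)$ arises from that of $\sigma_v$ by adding the characters $|\cdot|^j$, $|j| \leq r-m'$, and twisting the result by $\chi'_v$. At a real place the infinitesimal character of $\theta(\sigma_v)$ arises from that of $\sigma_v$ by adding the integers $j$ with $|j| \leq r-m'$ \cite{P}.

Suppose $\sigma$ is a representation of $\Or(V)(\A)$ with $m(\sigma) > 0$. By Theorem 2.1 in \cite{CZ} its Satake parameters are those of a formal sum $\psi = \bigoplus \tau_i[a_i]$ of dimension $2m$ with self-dual cuspidal $\tau_i$. We call $\psi$ the parameter of $\sigma$. The parameter of $\theta(\sigma)$ is then
\begin{equation} \label{adams}
  \chi \psi \oplus \chi[2r-2m+1] \, .
\end{equation}

We also need the correspondence of types \cite{KV}, \cite{H89}. It holds for a symplectic group of any rank $r'$. Let $V'$ be a real space of signature $(p',q')$. The types of $\U(r')$ in the Fock space have the form
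\begin{equation} \label{fock}
  \frac{p'-q'}{2} \, (1,\ldots,1) + (x_1,\ldots,x_{r'})
\end{equation}
where at most $p'$ of the $x_i$ are positive and at most $q'$ are negative. The degree of this type is $\sum |x_i|$. If two irreducible representations correspond and a type has minimal degree in one of them, then the type paired with it in the joint harmonics occurs in the other. The type with $x=0$ is paired with the trivial type. For $q'=2$ the type with $x = (0,\ldots,0,-k)$ is paired with $1 \boxtimes \la k \ra$. A type of $\Or(p') \times \Or(2)$ with second factor $\la j \ra$ has degree at least $j$.

The last result we quote is due to Kudla and Rallis, M{\oe}glin, and Ginzburg, Jiang and Soudry (\cite{GJS}, Theorem 1.1, see also \cite{BMM}).

\begin{thm} \label{pole}
Let $m(\sigma) > 0$ and let $\eta$ be a Hecke character with $\eta^2 = 1$. Suppose $L^S(s,\sigma \times \eta)$ is holomorphic for $\mathrm{Re}(s) > m-1$ and has a pole at $s = m-1$. Then the twist of $\sigma$ by some automorphic character of $\Or(V)(\A)$ has a non-zero global theta lift to $\SL_2(\A)$.
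\end{thm}

\section{Local packets} \label{local}

At the real places we find the possible parameters of the theta lift of $\rho_k$ and identify three members of the relevant packets. At the finite places we compute the packet attached to a principal series.

\subsection*{Real places}

The following consequence of (\ref{inequality}) is what forces a block of length $k+2$.

\begin{prp} \label{long}
Let $1 \leq p+q \leq m$.
\begin{enumerate}[i)]
\item If $R(k,p,q,\Pi')$ contains the type $(k^{r-1},0)$, then $(p,q) = (m-1,1)$.
\item If $p+q=m$ and $R(k+1,p,q,\Pi')$ contains the type $(m^r)$, then $(p,q) = (m,0)$.
\end{enumerate}
\end{prp}
{\em Proof:} We start with i). For $q=0$ the inequality (\ref{inequality}) reads $kp \geq (k+1)p$, which is false. For $q \geq 1$ it reads
\[  kp - k(q-1) \geq (p+q)(k+1) - 2pq \, . \]
This is equivalent to $(2q-1)(p-k) \geq q$. Hence $p \geq k+1 = m-1$, and the claim follows.

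In case ii) the inequality is $m(p-q) \geq m^2 - 2pq$, i.e.\ $pq \geq mq$. So $q=0$. \eop

\begin{prp} \label{shape}
Let $\sigma$ be a representation of $\Or(V)(\A)$ with $m(\sigma)>0$ and $\sigma_{v_1} = \rho_k$, and let $\psi$ be its parameter. Then either $\psi_{v_1} = \delta_{k-1}[m]$, or $\psi_{v_1}$ has a summand $\sgn^j[2k+1]$.
\end{prp}
{\em Proof:} By (\ref{adams}) and the correspondence of infinitesimal characters, $\psi_{v_1}$ has infinitesimal character (\ref{infchar}). The components $\tau_{i,v_1}$ are generic and unitary. So $\psi_{v_1}$ is a sum of terms $|\cdot|^s \delta_t[a]$ and $|\cdot|^s \sgn^j[a]$ with $|\mathrm{Re}(s)| < 1/2$. Since (\ref{infchar}) consists of integers, we have $2s \in \Z$ and hence $s=0$. Thus Theorem \ref{real} applies to the packet containing $\theta(\rho_k)$.

The largest entry $k$ of (\ref{infchar}) belongs to exactly one summand. This summand is $\sgn^j[2k+1]$ or a term $\delta_t[a]$ with $u=k$. Consider the second case, in which $a = k-l+1$ and $t = k+l$. If $l \leq -1$, then $a \geq m$. Counting dimensions we get $\psi_{v_1} = \delta_{k-1}[m]$.

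Suppose $l \geq 0$, so that $a<m$. The entries $2,\ldots,k$ of (\ref{infchar}) are simple. Therefore the upper end point $u'$ of any other summand $\delta_{t'}[a']$ is at most $\max(l-1,1)$, and
\[  t' \leq 2u' \leq \max(2l-2,2) \leq k+l = t \, . \]
If $t'=t$, then $a'=1$. So $(t,a)$ is lexicographically maximal, and $\theta(\rho_k)$ is a constituent of some $R(k,p,q,\Pi')$ with $p+q=a$. By (\ref{types}) the type $1 \boxtimes \la k \ra$ has minimal degree in $\rho_k$. Since $(n-2)/2 = k$, it follows that $\theta(\rho_k)$ contains $(k^{r-1},0)$. Proposition \ref{long} now gives $a=m$, a contradiction. \eop

\medskip

Next we consider the real parameters $\delta_t[m] \oplus \sgn^m[2r-2m+1]$ with $t = k \pm 1$. Here the only choice for $\Pi'$ is the trivial representation. In the three cases of the following table the weight (\ref{bottom}) is dominant. We name the constituent of $R(u,p,q,1)$ which contains it.
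\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
\text{name} & t   & u   & (p,q)   & \lambda \\ \hline
A_1         & k-1 & k   & (m-1,1) & (k^{r-1},0) \\
A_+         & k+1 & k+1 & (m,0)   & (m^r) \\
A_-         & k+1 & k+1 & (m-1,1) & ((k+1)^{m-1},k^{r-m},-1)
\end{array}
\]
By Proposition \ref{long} each of $A_1$ and $A_+$ occurs exactly once in its packet. The representations $A_+$ and $A_-$ lie in the same packet. By Theorem \ref{real} their characters take opposite values on the element belonging to $\delta_{k+1}[m]$.

\begin{prp} \label{identify}
Let $A$ be one of these three representations. Suppose $A = \theta(\sigma)$ for an irreducible unitary representation $\sigma$ of $\Or(V')$, where $V'$ is a real space of even dimension at most $2m$. Then $V'$ has signature $(2p,2q)$. Moreover $\sigma = \rho_k$ if $A = A_1$, and $\sigma$ is trivial if $A = A_+$.
\end{prp}
{\em Proof:} Let $\dim(V') = 2m'$. The infinitesimal character of $\theta(\sigma)$ contains $r-m'$. The largest entry of that of $A$ is $r-m$. Hence $m'=m$.

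Let $(p',q')$ be the signature of $V'$. By (\ref{fock}) at least $r-2m$ entries of $\lambda$ are equal to $(p'-q')/2$. By (\ref{bottom}) at least $r-m$ entries are equal to $p-q$. As $r>3m$, the two numbers agree. So $(p',q') = (2p,2q)$.

For $A_+$ the type $\lambda$ has degree $0$. Hence $\sigma$ contains the trivial type and is trivial.

Let $\nu = (k^r) + x$ be a type of $A_1$. Since equality holds in (\ref{inequality}) for $\lambda = (k^r) + (0,\ldots,0,-k)$, we have
\[  \sum_i |x_i| \geq x_1 + \ldots + x_{m-1} - x_r \geq k \, . \]
So $\lambda$ has minimal degree, and $\sigma$ contains $1 \boxtimes \la k \ra$. The infinitesimal character of $\sigma$ is that of $\delta_{k-1}[m]$, which is (\ref{infchar}). Now Proposition \ref{casimir} applies. \eop

\subsection*{Finite places}

Let $v$ be finite and $V'$ a space over $F_v$ of dimension $2m$ and trivial discriminant. The Weil representation $\omega$ acts on the Schwartz functions on $\Hom(Y_v,V')$. Choose a surjection $x : Y_v \to V'$ and let $T$ be the pullback of the quadratic form. The maps with pullback $T$ form a single free orbit of $\Or(V')$. Restriction to this orbit identifies $\omega_{N,T}$ with $C_c^{\infty}(\Or(V'))$. We embed a second copy of $\Or(V')$ into $\GL(Y_v)$ by choosing a complement of $\rad(T)$.

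Let $\sigma$ be an irreducible unitary representation of $\Or(V')$. The quotient $\sigma \otimes \theta(\sigma)_{N,T}$ of $\omega_{N,T}$ is non-zero by Theorem \ref{lowrank}. Hence it is the quotient $\sigma \otimes \sigma^{\vee}$ of the regular representation, and
\begin{equation} \label{jacquet}
  \theta(\sigma)_{N,T} \simeq \sigma^{\vee} \simeq \sigma \, .
\end{equation}
The last isomorphism holds for all irreducible representations of an orthogonal group.

\begin{prp} \label{principal}
Let $\mu$ be a unitary character of $F_v^*$. Every constituent of $I(\mu)$ has rank at most $2m$. Let $T$ have rank $2m$ and put $V' = Y_v/\rad(T)$. If $V'$ is not hyperbolic, then $I(\mu)_{N,T} = 0$. If $V'$ is hyperbolic and $P$ is the stabiliser of a maximal isotropic subspace, then
\[  I(\mu)_{N,T} \simeq \Ind_P^{\Or(V')} (\mu \circ \det) \]
where the induction is unitary.
\end{prp}
{\em Proof:} The representation $I(\mu)$ consists of the smooth sections of a line bundle on the variety of $m$-dimensional isotropic subspaces $X$ of the symplectic space. For such an $X$ let $Z = X^{\perp} \cap Y_v$. It has codimension $m - \dim(X \cap Y_v)$ in $Y_v$. The subgroup $\Sym^2 Z$ of $N$ fixes $X$ pointwise and so acts trivially on the fibre at $X$. Therefore the $N$-orbit of $X$ can contribute to $I(\mu)_{N,T}$ only if $T$ vanishes on $Z$. This forces the rank of $T$ to be at most $2m$. If the rank is $2m$, it forces $X \cap Y_v = 0$ and $Z \supset \rad(T)$, and $Z/\rad(T)$ is an isotropic subspace of $V'$ of dimension $m$. In particular $V'$ is hyperbolic.

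The subspaces $X$ with $X \cap Y_v = 0$ and given $Z$ form one orbit of $N$, with stabiliser $\Sym^2 Z$. Hence for hyperbolic $V'$ the module $I(\mu)_{N,T}$ consists of the sections of a line bundle on $P \backslash \Or(V')$. An element $g$ of the Levi subgroup $\GL(Z/\rad(T))$ of $P$ acts on $X \simeq (Y_v/Z)^*$ with determinant $\det(g)$ and on $N/\Sym^2 Z$ with determinant $\det(g)^{-(r-m+1)}$. So the line bundle is given by the character
\[  \mu(\det g) \, |\det g|^{r - (m-1)/2} \, |\det g|^{-(r-m+1)} = \mu(\det g) \, |\det g|^{(m-1)/2} \, . \]
The last factor is the square root of the modulus character of $P$. \eop

\begin{prp} \label{spherical}
Let $L' \subset V'$ be a lattice which is a sum of $m$ unimodular hyperbolic planes. If $\sigma$ has a non-zero vector fixed by $\Or(L')$, then $\theta(\sigma)$ has a non-zero vector fixed by a hyperspecial subgroup of $G(F_v)$.
\end{prp}
{\em Proof:} Choose a lattice $\Lambda \subset Y_v$ and take $x$ such that $x(\Lambda) = L'$. The characteristic function of $\Hom(\Lambda,L')$ is fixed by a hyperspecial subgroup. Its image in $\omega_{N,T}$ is the characteristic function of $\Or(L')$, which has non-zero image in $\sigma \otimes \sigma^{\vee}$. So its image in $\sigma \otimes \theta(\sigma)$ is non-zero too. \eop

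\section{Forms of singular weight} \label{global}

We show that the parameter of a form of singular weight is $\pi[k+2]$ for some $\pi \in {\cal B}(V)$. For these parameters Arthur's sign condition turns out to be Hilbert reciprocity. This gives the decomposition of ${\cal M}_k(V)$ and the criterion for its non-vanishing.

\medskip

For $\pi \in {\cal B}(V)$ we put
\[  \Psi_{\pi} = \pi[m] \oplus \chi[2r-2m+1] \, . \]
By the remarks before Proposition \ref{hermitian} this is a discrete parameter of $G$. Its group ${\cal S}_{\Psi_{\pi}}$ has order $2$ and is generated by the element $s$ which is $-1$ on $\pi[m]$. We call $\la s, \Pi_v \ra$ the {\em sign} of a member $\Pi_v$ of ${\cal P}(\Psi_{\pi,v})$.

\subsection*{Necessary conditions}

We exclude the second case of Proposition \ref{shape} by using that $V$ is anisotropic.

\begin{thm} \label{necessary}
Let $\sigma = \rho_k \otimes 1 \otimes \ldots \otimes 1 \otimes \sigma_f$ with $m(\sigma)>0$. Then the parameter of $\sigma$ is $\pi[m]$ for a unique $\pi \in {\cal B}(V)$. The parameter of $\theta(\sigma)$ is $\Psi_{\pi}$.
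\end{thm}
{\em Proof:} Let $\psi$ be the parameter of $\sigma$. Suppose $\psi_{v_1}$ has a summand $\sgn^j[2k+1]$. Then $\psi$ has a term $\eta[2k+1]$. Since $2(2k+1) > 2m$, the representation $\eta$ is a Hecke character with $\eta^2=1$. The remaining part $\psi'$ of $\psi$ has dimension $3$, and
\[  L^S(s,\sigma \times \eta) = L^S(s,\psi' \times \eta) \prod_{j=-k}^{k} \zeta_F^S(s+j) \, . \]
The first factor is holomorphic and non-zero for $\mathrm{Re}(s) > 2$. So the rightmost pole is at $s = k+1 = m-1$. By Theorem \ref{pole} a twist $\sigma'$ of $\sigma$ has a non-zero theta lift to $\SL_2(\A)$.

The only isotropic vector of $V$ is $0$, and $\sigma'$ is orthogonal to the constants. Therefore this lift is cuspidal. Let $\tau$ be an irreducible summand. Then $\tau_{v_1}$ corresponds to $\sigma'_{v_1}$, which is the twist of $\rho_k$ by a character of $\Or_{n,2}(\R)$.

This character is trivial on $\Or(n)$. Otherwise, by (\ref{types}), no $\Or(n)$-type of $\sigma'_{v_1}$ would occur in the polynomials on $\C^n$, and so none would occur in the Fock space. It follows that $1 \boxtimes \la k \ra$ is a type of minimal degree in $\sigma'_{v_1}$. Hence $\tau_{v_1}$ contains the weight $k-k = 0$. By \cite{P} the multiset (\ref{infchar}) is the union of the infinitesimal character of $\tau_{v_1}$ and $\{ \pm k, \ldots, \pm 1, 0, 0 \}$. Thus $\tau_{v_1}$ has the infinitesimal character $\{ \pm 1 \}$ of the trivial representation. Having a vector of weight $0$, it is trivial. This is impossible because a cuspidal representation of $\SL_2(\A)$ is generic.

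Proposition \ref{shape} now gives $\psi_{v_1} = \delta_{k-1}[m]$. As this is irreducible, $\psi = \pi[m]$ for a self-dual cuspidal representation $\pi$ of $\GL_2(\A)$ with parameter $\delta_{k-1}$ at $v_1$. At another real place $\pi_v[m]$ has infinitesimal character $\{ \pm (k+1), \ldots, \pm 1, 0, 0 \}$. As in the proof of Proposition \ref{shape}, the parameter of $\pi_v$ is some $\delta_t$ or a sum of two powers of $\sgn$. The latter would double every entry. So it is $\delta_t$ with $(t+m-1)/2 = k+1$, i.e.\ $t = k+1$.

Finally (\ref{adams}) is a discrete parameter. For even $m$ this means that $\pi$ has trivial central character and $\chi = 1$. For odd $m$ it means that $\pi$ has central character $\chi$. In both cases $\pi \in {\cal B}(V)$ and $\pi \otimes \chi = \pi$. Uniqueness follows from strong multiplicity one. \eop

\subsection*{Existence}

We use the place $v_2$ to meet the sign condition, and then read off from the signature at $v_2$ which quadratic space has appeared.

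\medskip

Fix $\pi \in {\cal B}(V)$. For each finite place choose $\Pi_v \in {\cal P}(\Psi_{\pi,v})$, unramified for almost all $v$. By Theorem \ref{padic} such families exist, and finitely many of their members can be prescribed. Define
\[  \Pi^{\pm} = A_1 \otimes A_{\pm} \otimes A_+ \otimes \ldots \otimes A_+ \otimes \bigotimes_{v < \infty} \Pi_v \]
where the first $d$ factors sit at $v_1,\ldots,v_d$. Since $A_+$ and $A_-$ have opposite signs, exactly one of $\Pi^+$ and $\Pi^-$ satisfies the sign condition.

\begin{prp} \label{reciprocity}
\begin{enumerate}[i)]
\item Each $\Pi_v$ is the theta lift from a unique space $V(\Pi_v)$ of dimension $2m$ and discriminant $\Delta$. For almost all $v$ we have $V(\Pi_v) \simeq V_v$.
\item The representation $\Pi^+$ satisfies the sign condition if and only if the number of finite places with $V(\Pi_v) \not\simeq V_v$ is even.
\item If $V(\Pi_v) \simeq V_v$ for all finite $v$, then $\Pi^+ = \theta(\sigma)$ for a representation $\sigma = \rho_k \otimes 1 \otimes \ldots \otimes 1 \otimes \sigma_f$ of $\Or(V)(\A)$ with $m(\sigma) = 1$.
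\end{enumerate}
\end{prp}
{\em Proof:} Let $\Pi$ be the one of $\Pi^{\pm}$ which satisfies the sign condition. It occurs in the discrete spectrum by Theorem \ref{arthur}. Take a finite place at which $\pi_v$ is unramified and $\chi_v=1$. There $\Pi_v$ is a constituent of some $I(\mu)$, and it has rank at most $2m$ by Proposition \ref{principal}. By Theorem \ref{lowrank} we have $\Pi = \theta(\sigma)$ for a quadratic space $V'$ over $F$ and a representation $\sigma$ of $\Or(V')(\A)$.

Proposition \ref{identify} shows that $V'$ has dimension $2m$ and has the signature of $V$ at all real places other than $v_2$. At $v_2$ its signature is $(2m,0)$ if $\Pi = \Pi^+$ and $(2m-2,2)$ if $\Pi = \Pi^-$. Let $\chi'$ be the discriminant character of $V'$. For almost all $v$ the Satake parameter of $\Pi_v$ contains $\chi'_v |\cdot|^{r-m}$. The only term of this size coming from $\Psi_{\pi}$ is $\chi_v |\cdot|^{r-m}$. Hence $\chi' = \chi$. This proves i) with $V(\Pi_v) = V'_v$.

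Over a $p$-adic field, two spaces of the same dimension and discriminant are isomorphic if and only if their Hasse invariants agree. The real spaces of signatures $(2m,0)$ and $(2m-2,2)$ have opposite Hasse invariants. So ii) follows from Hilbert reciprocity applied to $V$ and $V'$.

In the situation of iii) we have $\Pi = \Pi^+$, and $V' \simeq V$ by the Hasse principle. The real components of $\sigma$ are given by Proposition \ref{identify}. Every component of $\Pi^+$ occurs once in its packet. So $\Pi^+$ has multiplicity $1$ in the discrete spectrum, and $m(\sigma) = 1$ by Theorem \ref{lowrank}. \eop

\medskip

For a finite place $v$ we define $\Sigma(\pi_v,V_v)$ as the direct sum of the irreducible unitary representations $\sigma_v$ of $\Or(V_v)$ with $\theta(\sigma_v) \in {\cal P}(\Psi_{\pi,v})$. It has finite length and depends only on $\pi_v$ and $V_v$.

\begin{prp} \label{nonzero}
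The representation $\Sigma(\pi_v,V_v)$ is zero if and only if $v \in S(V)$ and $\pi_v$ is not square-integrable. If $V_v$ is hyperbolic and $\pi_v$ is the principal series with parameter $\mu \oplus \mu^{-1}$, then
\[  \Sigma(\pi_v,V_v) \simeq \Ind_P^{\Or(V_v)} (\mu \circ \det) \, . \]
\end{prp}
{\em Proof:} Suppose first that $\chi_v=1$ and that $\pi_v$ is not square-integrable. Then its parameter is $\mu \oplus \mu^{-1}$ with $\mu$ unitary, and the members of the packet add up to $I(\mu)$. All of them have rank $2m$ by Proposition \ref{reciprocity}. By Proposition \ref{principal} all $V(\Pi_v)$ are hyperbolic. So $\Sigma(\pi_v,V_v) = 0$ if $v \in S(V)$. Otherwise $V_v$ is hyperbolic. Then (\ref{jacquet}) identifies $\Sigma(\pi_v,V_v)$ with $I(\mu)_{N,T}$, which we computed in Proposition \ref{principal}.

In the remaining cases the parameter of $\pi_v$ is irreducible, or $\chi_v \neq 1$ and it is $\mu \oplus \mu\chi_v$ with $\mu^2=1$. On the diagonal $\SL_2(\C)$ the term $\pi_v[m]$ then stays multiplicity-free, and its blocks have length at most $m+1 < 2r-2m+1$. The centraliser of $\Psi_{\pi,v}$ is finite, so $s$ is non-trivial in the local component group. By Theorem \ref{padic} the packet has members of both signs.

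Exchanging two members of opposite signs in a family reverses the sign condition for $\Pi^+$. By Proposition \ref{reciprocity} ii) the space $V(\Pi_v)$ is isomorphic to $V_v$ for exactly one of the two. Hence $\Sigma(\pi_v,V_v) \neq 0$. \eop

\subsection*{Classification}

We can now describe all forms of singular weight. In the next theorem the restricted tensor product is the sum of the representations $\bigotimes_v \sigma_v$, where $\sigma_v$ is an irreducible summand of $\Sigma(\pi_v,V_v)$ and is unramified for almost all $v$.

\begin{thm} \label{main}
Let $V$ be an admissible quadratic space with $n = 2k+2 \geq 6$. Then
\[  {\cal M}_k(V) \simeq \bigoplus_{\pi \in {\cal A}(V)} \, {\bigotimes_{v < \infty}}' \, \Sigma(\pi_v,V_v)  \]
as a representation of $\Or(V)(\A_f)$. This representation is multiplicity-free, and the summand of each $\pi \in {\cal A}(V)$ is non-zero. The partial standard $L$-function of an irreducible constituent of this summand is
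\[  \prod_{j=0}^{k+1} L^S \big( s + (k+1)/2 - j, \pi \big) \, . \]
\end{thm}
{\em Proof:} Suppose $\sigma_f$ contributes to (\ref{spectral}) for $w=k$. By Theorem \ref{necessary} there is a unique $\pi \in {\cal B}(V)$ such that $\sigma_v \subset \Sigma(\pi_v,V_v)$ for all finite $v$. Proposition \ref{nonzero} shows that $\pi \in {\cal A}(V)$. The $L$-function is that of the parameter $\pi[m]$.

Conversely let $\pi \in {\cal A}(V)$ and let $\sigma_f$ be an irreducible summand of the restricted tensor product. Proposition \ref{reciprocity} iii), applied to the family $\Pi_v = \theta(\sigma_v)$, shows that $\sigma_f$ occurs exactly once in (\ref{spectral}).

It remains to see that such a $\sigma_f$ exists. Start with any family $(\Pi_v)$. There are only finitely many places with $V(\Pi_v) \not\simeq V_v$. By Proposition \ref{nonzero} we can replace $\Pi_v$ at each of them by a member with $V(\Pi_v) \simeq V_v$. Then Proposition \ref{reciprocity} iii) provides $\sigma_f$. \eop

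\medskip

Together with (\ref{classical}) and Proposition \ref{hermitian} this gives the criterion.

\begin{thm} \label{criterion}
Let $V$ be an admissible quadratic space with $n \geq 6$ even. The following conditions are equivalent:
\begin{enumerate}[i)]
\item Some congruence subgroup of $\Or(V)^+$ has a non-zero holomorphic modular form of weight $(n-2)/2$.
\item The space $V$ is hermitian.
\item The modular varieties of $V$ contain a ball quotient of dimension $n/2$.
\item Either $n \equiv 2 \bmod 4$ and the discriminant of $V$ is a square, or $n \equiv 0 \bmod 4$ and $S(V)$ is empty.
\end{enumerate}
\end{thm}

Hermitian spaces with the required signatures exist over every CM extension of $F$. So there are cusp forms of singular weight over every totally real field $F \neq \Q$ and in every even dimension $n \geq 6$. The proof of Theorem \ref{necessary} shows that they are orthogonal to all theta lifts of cusp forms on $\SL_2$.

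\section{Weights and unimodular lattices}

Every admissible space embeds into a hermitian one of any larger even dimension. We use this to find the integral weights of modular forms. Then we count the forms of singular weight on even unimodular lattices.

\subsection*{Integral weights}

In this subsection $n$ may be even or odd.

\begin{thm} \label{weights}
Let $V$ be an admissible quadratic space with $n \geq 5$ and $w$ a positive integer. Then ${\cal M}_w(V) \neq 0$ if and only if either $w > (n-2)/2$, or $w = (n-2)/2$ and $V$ is hermitian.
\end{thm}
{\em Proof:} For $w < (n-2)/2$ the module $\rho_w$ is not unitary. The case $w = (n-2)/2$ is Theorem \ref{criterion}.

Let $w > (n-2)/2$. Then $w \geq 2$ and $\dim(V) \leq 2w+3$. By adding a totally positive-definite space we embed $V$ into an admissible space $V_0$ of dimension $2w+3$. Let $V_1$ be the sum of $V_0$ and a line spanned by a vector of totally positive norm $a$.

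If $w$ is even, we take $a = \det(V_0)$. Then the discriminant of $V_1$ is a square. Suppose $w$ is odd. Outside a finite set of finite places $V_0$ has Witt index $w+1$, and such places do not belong to $S(V_1)$. We choose $a$ such that the discriminant of $V_1$ is a non-square at each place of the finite set. Then $S(V_1)$ is empty. In both cases Theorem \ref{criterion} gives a non-zero form $\Phi$ of weight $w$ for a congruence subgroup of $\Or(V_1)^+$.

The group $\Or(V_1)^+$ is dense in the corresponding real group at $v_1$, and the real group acts transitively on the domain of $V_1$. So for some $\gamma \in \Or(V_1)^+$ the function $\Phi(\gamma z)$ does not vanish identically on the cone of $V$. Its restriction is a form of weight $w$ for a congruence subgroup of $\Or(V)^+$. \eop

\subsection*{Unimodular lattices}

Suppose the degree $d$ of $F$ is odd and $n \equiv 2 \bmod 8$, $n \geq 10$. Then $m \equiv 2 \bmod 4$, so the hyperbolic space of dimension $2m$ has Hasse invariant $-1$ at each real place. The product of these invariants is $-1$, as it is for an admissible space. Hence there is an admissible space $V$ which is hyperbolic at all finite places. It contains an even unimodular lattice $L$ all of whose completions are sums of hyperbolic planes. Lattices of this kind also appear in Bruinier's work \cite{Br}.

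Let $L_1,\ldots,L_h$ represent the orbits of $\Or(V)^+$ on the genus of $L$. If $F$ has narrow class number $1$, then $h=1$ by strong approximation for the spin group. Denote by $S_k(F)$ the space of Hilbert cusp forms of level $1$, trivial central character and weight $(k,k+2,\ldots,k+2)$.

\begin{thm} \label{unimodular}
For $\epsilon = 1$ and for $\epsilon = \det$ we have
\[  \sum_{i=1}^h \dim M_k(\Or(L_i)^+,\epsilon) = \dim S_k(F) \, . \]
\end{thm}
{\em Proof:} Let $C = \prod_v \Or(L_v)$ and choose a finite place $v_0$. As in (\ref{classical}), the left-hand side is the dimension of the subspace of ${\cal M}_k(V)$ on which $C$ acts by $c \mapsto \epsilon(c_{v_0})$. We compute the contribution of one $\pi \in {\cal A}(V)$ to this dimension.

For another finite place $v_0'$, multiplication by $\epsilon(g_{v_0})\epsilon(g_{v_0'})$ preserves ${\cal M}_k(V)$ and almost all Satake parameters. So the contribution of $\pi$ does not depend on $v_0$, and we may assume that $\pi_{v_0}$ is unramified.

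Suppose $\pi_v$ is square-integrable for some finite $v$. Then $v \neq v_0$ and $\Psi_{\pi,v}$ is not unramified. By Proposition \ref{spherical} and Theorem \ref{padic} the representation $\Sigma(\pi_v,V_v)$ has no vector fixed by $\Or(L_v)$. So $\pi$ does not contribute.

Otherwise $\Sigma(\pi_v,V_v) = \Ind_P^{\Or(V_v)}(\mu_v \circ \det)$ for all finite $v$. We have $\Or(V_v) = P \, \Or(L_v)$ and $P \subset \SO(V_v)$. Hence the characters $1$ and $\det$ of $\Or(L_v)$ each occur once if $\mu_v$ is unramified, and do not occur if $\mu_v$ is ramified. So $\pi$ contributes $1$ if it is unramified at all finite places, and $0$ if not. Since $\chi=1$ and $S(V)$ is empty, the number of these $\pi$ is $\dim S_k(F)$. \eop

\medskip

A form with character $\det$ vanishes on the mirror of every reflection in $\Or(L)^+$. In this respect the forms counted by the theorem resemble $\Phi_{12}$. We do not claim that they have no further zeros.

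\medskip

We close with the example $F = \Q(\cos(2\pi/7))$, which has narrow class number $1$. Let $B$ be a quaternion algebra over $F$ ramified at two real places and nowhere else. The units of norm $1$ in a maximal order of $B$, taken modulo $\pm 1$, form the triangle group of signature $(2,3,7)$ \cite{Sh}. This group acts irreducibly on
\[  W = \Sym^{k-2}(\C^2) \otimes \Sym^k(\C^2) \otimes \Sym^k(\C^2) \]
through the three real places. By the Jacquet--Langlands correspondence and the Eichler--Shimura isomorphism, its first cohomology with coefficients in $W$ has dimension $2 \dim S_k(F)$. Let $w_j$ be the dimension of the subspace of $W$ fixed by the generator of order $j$. The Euler characteristic gives
\[  2 \dim S_k(F) = \dim(W) - w_2 - w_3 - w_7 \, . \]
Consider the integral triples $(a,b,c)$ with $|a| \leq k/2-1$ and $|b|, |c| \leq k/2$. For $j=2$ and $3$ the number $w_j$ counts those with $a+b+c \equiv 0 \bmod j$, and $w_7$ counts those with $a+2b+4c \equiv 0 \bmod 7$. We obtain:
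\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|r|r|r|r|r|c}
n  & k  & \dim(W) & w_2 & w_3 & w_7 & \dim M_k(\Or(L)^+,\det) \\ \hline
10 & 4  & 75      & 37  & 25  & 11  & 1  \\
18 & 8  & 567     & 283 & 189 & 81  & 7  \\
26 & 12 & 1859    & 929 & 619 & 265 & 23
\end{array}
\]

\end{document}
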